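\documentclass[11pt]{amsart}

\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{refthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\newcommand{\ph}{\varphi}
\newcommand{\epsi}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title{Link packings in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman asked how many mutually unlinked copies of a link fit in the unit cube if the components of each copy must stay $\epsi$ apart. In dimension three the answer is exponential in the volume, by work of Manin--Portnoy and Freedman. We prove that every link of codimension at least three in $\RR^d$ which is not totally split has packing number $\exp(O(\epsi^{-d}))$, and that this is sharp whenever the components are spheres. We also find two phenomena with no three-dimensional counterpart. In every dimension $d\ge4$ there is a link whose packing number is only $\exp(O(\epsi^{-3}))$. For $d\ge5$, arbitrarily many non-split links of different types fit in the cube at a fixed separation.
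\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
In \cite{Free}, Freedman introduced a packing problem for links which makes sense in every dimension. By a \emph{link} we mean a closed smooth submanifold $L\subset\RR^d\subset S^d$ whose components have positive dimension and codimension at least $2$. Fix a closed round ball $D$ containing $L$ in its interior. An \emph{$\epsi$-diagonal embedding} of $n$ copies of $L$ is a family of orientation-preserving smooth embeddings $\ph_1,\dots,\ph_n\colon D\to I^d=[0,1]^d$ satisfying two conditions.
\begin{enumerate}
\item \textbf{Topological constraint:} The balls $\ph_i(D)$ are disjoint.
\item \textbf{Geometric constraint:} For each $i$, distinct components of $\ph_i(L)$ are at distance at least $\epsi$.
\end{enumerate}
The \emph{packing number} $n_L(\epsi)$ is the supremum of the possible $n$. It does not depend on $D$. A link is \emph{totally split} if its components lie in disjoint balls, and then $n_L(\epsi)=\infty$ for small $\epsi$.

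For $d=3$ the growth of $n_L$ is understood. Manin and Portnoy \cite{MP} proved that $n_L(\epsi)\ge\exp(c\epsi^{-3})$ for every link, and conjectured a matching upper bound for every link which is not totally split. Freedman \cite{Box} proved their conjecture by compressing surfaces along discs, and noted that his argument has no analogue in higher dimensions. There, the only results we know are those of \cite{Free}: two components with odd linking number satisfy $n_L(\epsi)=\exp(O(\epsi^{-d}))$, and the lower bound given is polynomial.

Our first theorem proves the analogue of the Manin--Portnoy conjecture in codimension at least three. The components may be arbitrary closed manifolds, and no invariant is assumed to detect the linking.

\begin{thm}\label{upper}
If all components of $L\subset\RR^d$ have codimension at least $3$ and $L$ is not totally split, then $n_L(\epsi)=\exp(O(\epsi^{-d}))$.
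\end{thm}

\begin{thm}\label{lower}
Suppose that $L\subset\RR^d$ is either
\begin{enumerate}[(i)]
\item a link of spheres of codimension at least $3$, or
\item a two-component link one of whose components is an unknotted sphere.
\end{enumerate}
Then there is a $c>0$ such that $n_L(\epsi)\ge\exp(c\epsi^{-d})$ for all small $\epsi$.
\end{thm}

Constants may depend on $L$ and $d$ unless we say otherwise. The two theorems determine the growth for every link of spheres of codimension at least $3$: either the link is totally split, or $\log n_L(\epsi)$ is comparable to $\epsi^{-d}$. One might expect the lower bound to hold for all links, as it does when $d=3$. It does not.

\begin{thm}\label{small}
\begin{enumerate}[(a)]
\item For every $d\ge4$ there is a link of $(d-2)$-tori in $\RR^d$ with $n_L(\epsi)=\exp(O(\epsi^{-3}))$.
\item There are links of two copies of $\RR P^2$ in $\RR^4$, and of two copies of $\CC P^2$ in $\RR^7$, with $n_L(\epsi)=\exp(O(\epsi^{-(d-1)}))$.
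\item For $k\ge1$ and $d\ge6k+7$ there is a link of two $(d-2)$-spheres in $\RR^d$ with $n_L(\epsi)=\exp(O(\epsi^{-(d-k)}))$.
\end{enumerate}
\end{thm}

By (b) and (c), neither hypothesis in Theorem \ref{lower}(i) can be dropped. We have no matching lower bounds for these examples.

Freedman's theorem in \cite{Box} is stronger than the conjecture it settled: the non-split links in the cube may all be of different types, and the constant is universal. This stronger statement is false for $d\ge5$.

\begin{thm}\label{unbounded}
Let $2\le r\le(d-1)/2$. For every $n$, the cube $I^d$ contains $n$ non-split two-component links, lying in disjoint balls, such that the components of each are at distance at least $1/10$. Each link consists of an $r$-sphere and a $(d-r)$-manifold.
\end{thm}

It does survive when the fundamental group sees the linking. Let $L=A\sqcup B$ be a partition into two nonempty unions of components. We say that its \emph{group splits} if $\pi_1(S^d-L)=G'*G''$, where the peripheral subgroup of each component of $A$ is conjugate into $G'$ and that of each component of $B$ is conjugate into $G''$.

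\begin{thm}\label{group}
Let $A_i\sqcup B_i$, $1\le i\le n$, be links of any types lying in disjoint balls in $I^d$, with $A_i$ at distance at least $\epsi$ from $B_i$, where $\epsi\le1$. If none of their groups splits, then $n\le\exp(C\epsi^{-d})$, where $C$ depends only on $d$.
\end{thm}

With Theorem \ref{lower}(ii), this gives sharp bounds for a class of links of codimension $2$, including links in $\RR^4$. We have not been able to treat codimension $2$ in general.

\begin{conj}
Theorem \ref{upper} holds for all links which are not totally split.
\end{conj}

\subsection{Relation to earlier work}
Our upper bounds start from Freedman's device of coloring small cubes according to the components they meet. The idea of exchanging components between two copies with the same coloring is also his \cite{Free}. Manin and Portnoy \cite{MP} carried out such an exchange by gluing finite nilpotent quotients of fundamental groups along the boundary of a colored region, and Proposition \ref{swap} is a homotopy-theoretic version of their argument. Our lower bound takes their packing of classical Hopf links as its input.

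The proof of Proposition \ref{hasse} is modeled on Sullivan's proof that maps into a simply connected space of finite type are distinguished by its profinite completion \cite{Sull}. The covering argument behind Theorem \ref{small} resembles the one used to bound the distance and the logical gates of geometrically local quantum codes \cite{BT,BKo}. The related problem of bounding the invariants of a single thick link in higher dimensions is studied in \cite{KKM}.

\subsection{Proof ideas}
For the lower bound, we use Haefliger's group of links to push any spherical link of codimension at least $3$ into a neighborhood of several Hopf links joined by arcs. The Hopf links are packed by suspending the three-dimensional construction and folding the result into a cube. In this codimension the arcs carry no topological information.

For the upper bound, we map the complement of $L=A\sqcup B$ to a space $Z$ with finite homotopy groups. A complex with $t$ cells has only $\exp(O(t))$ homotopy classes of maps to $Z$. So in a very large packing, two copies induce the same map on a hypersurface which separates $A$ from $B$ in both. Gluing along this hypersurface shows that $Z$ cannot tell $L$ from a split link. The main work is a local-to-global principle: if no such $Z$ can tell $L$ from a split link, then $L$ is split.

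For Theorem \ref{small}, we apply the pigeonhole principle in a thin neighborhood of an affine subspace, which contains fewer cells than the whole cube. Nonzero cup products force the linking to be visible in one of these neighborhoods. Theorem \ref{unbounded} comes from the Chinese remainder theorem.

\section{Exponential lower bound}

A \emph{Hopf link} in $S^d$ is a link isotopic to the two factors of a join $S^p*S^r=S^d$, where $p+r=d-1$ and $p,r\ge1$. We use the following case of \cite[Theorem 1.1]{MP}, rescaled.

\begin{thm}[Manin--Portnoy]\label{MPthm}
There is a $c>0$ such that for all large $N$, the cube $[0,N]^3$ contains at least $\exp(cN^3)$ Hopf links lying in disjoint balls, each with its two components at distance at least $1$.
\end{thm}

We also need a standard folding construction; compare \cite{Guth}.

\begin{lem}\label{fold}
A rectangular box in $\RR^d$ of volume $v$, with all sides at least $1$, has an orientation-preserving smooth embedding $F$ into a cube of side $C(d)v^{1/d}$ such that $|F(x)-F(y)|\ge\min(1,|x-y|)$.
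\end{lem}
\begin{proof}
Call an embedding expanding if it shortens no tangent vector. For $1\le\lambda\le\sqrt{a/b}$, an $a\times b$ rectangle has an expanding embedding into a $Ca/\lambda\times C\lambda b$ rectangle, as a snake with $\lceil\lambda\rceil$ rows. If a box is not a cube, choose sides $a>\rho>b$, where $\rho$ is the geometric mean of all the sides, and take $\lambda=\min(a/\rho,\rho/b)$. Up to a constant dilation, this makes one more side equal to $\rho$ and preserves the volume. After at most $d$ steps we reach a cube.

Apply this to the given box enlarged by $1$ in every direction. If $x,y$ lie in the original box and $|F(x)-F(y)|<1$, then the segment from $F(x)$ to $F(y)$ lifts to a path of no greater length starting at $x$. It ends at $y$ because $F$ is injective.
\end{proof}

A \emph{Hopf graph} $K\subset\RR^d$ consists of finitely many Hopf links lying in disjoint balls, and finitely many disjoint arcs which meet the spheres exactly at their endpoints. Each sphere has a color in $\{1,\dots,m\}$. The two spheres of a Hopf link have different colors, and each arc joins two spheres of the same color. Write $K^a$ for the part of color $a$. We say that $K$ \emph{carries} $L=L^1\sqcup\dots\sqcup L^m$ if, for any neighborhoods $N^a\supset K^a$, the link $L$ is isotopic to one whose $a$th component lies in $N^a$ for every $a$.

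\begin{lem}\label{carry}
A link of $m\ge2$ spheres, all of dimension between $2$ and $d-3$, is carried by a Hopf graph whose spheres also have dimension between $2$ and $d-3$.
\end{lem}
\begin{proof}
Suppose first that the components other than $L^a$ form a trivial link $O$. Give each $L^b\subset O$ the color $b$, and add a small meridian sphere of $L^b$ with color $a$. Join the meridians in a chain by arcs, obtaining a Hopf graph $K$. Write $S^d$ as the connected sum of $m-1$ joins, one for each Hopf link, formed at points midway between the two factors. This shows that the complement of a regular neighborhood of $K^a$ is a regular neighborhood of the union of $O$ and $m-2$ arcs. By general position $L^a$ misses these arcs. It can therefore be pushed into any neighborhood of $K^a$ by an isotopy fixing $O$.

In general we use Haefliger's theorem \cite{HaeLinks} (see also \cite[\S1]{CFS}): isotopy classes of links of parametrized spheres of given dimensions and codimension at least $3$ form an abelian group under componentwise connected sum. For $S\subset\{1,\dots,m\}$, let $\tau_S$ be the endomorphism which replaces each component outside $S$ by a split unknotted sphere. Then $\tau_S\tau_{S'}=\tau_{S\cap S'}$ and
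\[L=\sum_{a=1}^m\bigl(\tau_{\{1,\dots,a\}}L-\tau_{\{1,\dots,a-1\}}L\bigr).\]
Deleting the $a$th component from the $a$th summand leaves a trivial link. So each summand is carried by a Hopf graph, in which the part of each color is nonempty and connected. Place these graphs in disjoint balls and join their parts of each color by further arcs. The connected sum does not depend on the arcs along which it is formed, so the resulting Hopf graph carries $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
In case (ii), the complement of the unknotted sphere is an open tubular neighborhood of its meridian, so $L$ is carried by a single Hopf link. In case (i), any component which is a circle is unknotted and split from the others. All of its copies can be placed near one point, at the cost of changing $c$. We may therefore assume that Lemma \ref{carry} applies. In either case let $K$ be the Hopf graph carrying $L$.

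\emph{Packing one Hopf link.} Let $\Delta$ be the unit disc in the $x_1x_2$-plane of $\RR^3$ centered at $0$, and let $E$ be the unit disc in the $x_2x_3$-plane centered at $(0,1,0)$. Theorem \ref{MPthm} gives $n\ge\exp(cN^3)$ disjoint embeddings $\ph_i$ of a ball containing $\Delta\cup E$ into $[0,N]^3$, with $\ph_i(\partial\Delta)$ and $\ph_i(\partial E)$ at distance at least $1$. Write points of $\RR^d=\RR^3\times\RR^{p-1}\times\RR^{r-1}$ as $(x,u,v)$. Using unit discs in the last two factors, set
\[A_i=\partial\bigl(\ph_i(\Delta)\times D^{p-1}\times0\bigr),\qquad B_i=\partial\bigl(\ph_i(E)\times0\times D^{r-1}\bigr).\]
Before $\ph_i\times\id$ is applied, these are the boundaries of convex bodies in two subspaces of dimensions $p+1$ and $r+1$. The subspaces meet in a line, on which the bodies cut out the intervals $[-1,1]$ and $[0,2]$. So after an arbitrarily small rounding of corners, $A_i\cup B_i$ is a Hopf link. These links lie in disjoint balls, since the images of the $\ph_i$ are disjoint.

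The distance from $A_i$ to $B_i$ is at least $1$. Indeed, every point of $A_i$ has $v=0$, and has either $x\in\ph_i(\partial\Delta)$ or $|u|=1$. Every point of $B_i$ has $u=0$, and has either $x\in\ph_i(\partial E)$ or $|v|=1$.

\emph{Packing $K$.} Perform this construction for each Hopf link of $K$, using disjoint translates of $[0,N]^3$ at mutual distance at least $1$ inside a box $R\subset\RR^3$ with sides $O(N)$. In case (ii) this already gives $n$ copies $K_i$ of $K$.

In case (i) we must add the arcs. Here $p,r\ge2$. Let $e$ and $e'$ be the first and last basis vectors of $\RR^{d-3}$, so that $e$ is a $u$-direction and $e'$ is a $v$-direction for every Hopf link. Put $z_a=(a+1)(e+e')$. Suppose that $A_i$ has color $a$ and $B_i$ has color $b$. Choose a point $(x,e)\in A_i$ and attach a tail to it, keeping $x$ fixed and following the polygonal path $e\to(a+1)e\to z_a$. Likewise attach to a point $(y,e')\in B_i$ a tail following $e'\to(b+1)e'\to z_b$.

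For each $i$ and $a$, let $Y_i^a$ be the union of $R\times\{z_a\}$ with all the spheres of color $a$ in the $i$th copy and their tails. This set is connected. The $e$- and $e'$-coordinates show that the added pieces keep distance at least $1$ from all pieces of other colors lying over the same translate of $[0,N]^3$. Hence $Y_i^a$ and $Y_i^b$ are at distance at least $1$ for $a\ne b$. Choose the arcs of the $i$th copy within $1/4$ of the sets $Y_i^a$, in general position, and call the result $K_i$.

The spheres in all the $K_i$ form a split union of Hopf links. Its complement is simply connected, as the codimension is at least $3$. Since $d\ge5$, a system of disjoint arcs is determined up to isotopy by the spheres which the arcs join. Therefore $\bigcup K_i$ is isotopic to a union of $n$ copies of $K$ in disjoint balls.

\emph{Conclusion.} Replace each $K_i$ by a copy of $L$ lying very close to it. This gives $n$ copies of $L$ in disjoint balls, with the components of each at distance at least $1/4$. They lie in a box of volume $O(N^3)$, and the balls can be compressed into a slightly larger box without moving the links. By Lemma \ref{fold} and rescaling, $n_L(\epsi)\ge\exp(cN^3)$ for $\epsi=c'N^{-3/d}$.
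\end{proof}

\section{Background on finite approximations and embeddings}

\subsection{Spaces with finite homotopy groups}
A connected CW complex is \emph{$\pi$-finite} if its homotopy groups are finite and all but finitely many of them vanish.

\begin{lem}\label{count}
For each $\pi$-finite $Z$ there is a $C$ such that a complex with $t$ cells has at most $C^t$ homotopy classes of maps to $Z$. The same holds for maps of a pair with $t$ relative cells, relative to a given map on the subcomplex.
\end{lem}
\begin{proof}
A map has at most $|\pi_k(Z)|$ extensions over a $k$-cell, up to homotopy relative to the boundary of the cell. Induct on the cells.
\end{proof}

We write $X[k]$ for the $k$th Postnikov stage of $X$. The next statement is the basic theorem on profinite completion \cite{AM,Sull}. An explicit tower is obtained by truncating finite products of the mod $p$ towers of Bousfield and Kan \cite{BK}.

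\begin{thm}\label{tower}
Let $X$ be a simply connected finite complex. There is a tower $\dots\to Z_2\to Z_1$ of simply connected $\pi$-finite spaces under $X$ such that, for every $k$ and every finite abelian group $G$,
\begin{gather*}
\varprojlim\pi_k(Z_\nu)=\pi_k(X)\otimes\hat\ZZ,\\
\varinjlim H^*(Z_\nu;G)=H^*(X;G),\qquad \varinjlim H^*(Z_\nu[k];G)=H^*(X[k];G).
\end{gather*}
\end{thm}

Let $\pi$ be a finitely generated abelian group, and let $(G_\nu)$ be an inverse system of finite abelian groups with limit $\pi\otimes\hat\ZZ$. Inverse limits of finite groups are exact and $\hat\ZZ$ is flat. So for any finite pair $(K,K')$ we have an isomorphism of profinite groups
\begin{equation}\label{limit}
\varprojlim H^j(K,K';G_\nu)=H^j(K,K';\pi)\otimes\hat\ZZ.
\end{equation}

\subsection{Nilpotent actions}
A group acts \emph{nilpotently} on an abelian group if it preserves a finite filtration and acts trivially on the successive quotients. Part (a) below is a form of a result of Dror and Zabrodsky \cite{DZ}.

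\begin{lem}\label{nil}
\begin{enumerate}[(a)]
\item Let $Y$ be simply connected, with $\pi_i(Y)=0$ for $i\ge k$. A group of homotopy self-equivalences of $Y$ which acts trivially on $H_i(Y)$ for $i<k$ acts nilpotently on every $H_j(Y)$.
\item If $\Gamma$ acts nilpotently on a finitely generated abelian group $W$, then every orbit is closed in the profinite topology of $W$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A group which acts nilpotently on $\pi_2(Y),\dots,\pi_{i-1}(Y)$ acts nilpotently on each homology group of $Y[i-1]$, by the Serre spectral sequence \cite[\S II.2]{HMR}. For $i<k$, the exact sequence $H_{i+1}(Y[i-1])\to\pi_i(Y)\to H_i(Y)$ then shows that it acts nilpotently on $\pi_i(Y)$. The claim follows by induction.

(b) Let $\bar\Gamma$ be the image of $\Gamma$ in $\Aut(W)$. Then $W\rtimes\bar\Gamma$ is a finitely generated nilpotent group, and the orbits are the conjugacy classes of the elements of $W$. By Blackburn's theorem \cite{Black}, non-conjugate elements of such a group remain non-conjugate in some finite quotient.
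\end{proof}

\subsection{Embeddings}
We will use two standard facts from high-dimensional topology. The first is the simply connected splitting theorem \cite{Browder}, \cite[Theorem 12.1]{Wall}, in its form relative to the boundary.

\begin{thm}\label{browder}
Let $f\colon X\to X_0$ be a homotopy equivalence of compact simply connected smooth $d$-manifolds, $d\ge6$, which is a diffeomorphism on the boundary. Let $S$ be a smooth separating $(d-1)$-sphere in the interior of $X_0$. Then $f$ is homotopic, relative to the boundary, to a map transverse to $S$ under which the preimage of $S$ is a homotopy sphere.
\end{thm}

\begin{lem}\label{engulf}
Let $\Omega$ be a simply connected $d$-manifold without boundary, $d\ge5$, and let $U\subset\Omega$ be connected and open. Let $B\subset\Omega$ be a closed submanifold whose components have dimension at most $(d-1)/2$. If $B$ is homotopic into $U$, then a compactly supported isotopy of $\Omega$ moves $B$ into $U$.
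\end{lem}
\begin{proof}
Homotope $B$ to an embedding in $U$, and put the track $B\times[0,1]\to\Omega\times[0,1]$ in general position. It is an immersion with finitely many double points. By continuing the homotopy with crossing changes inside $U$, pair each double point with a new one of the opposite sign, involving the same components. The Whitney trick removes these pairs and leaves a concordance. The codimension is at least $3$, so concordance implies ambient isotopy \cite{Hudson}.
\end{proof}

\section{Upper bound in codimension at least three}

Let $L=A\sqcup B$ be a partition of a link into two nonempty unions of components. Choose a closed tubular neighborhood $T=T_A\sqcup T_B$ inside $D$. Let $X$ be the exterior $S^d-\operatorname{int}T$, and write $\partial=\partial X$.

For two orientation-preserving embeddings $\alpha,\beta\colon D\to S^d$ with disjoint images, let
\[X_0=S^d-\operatorname{int}\bigl(\alpha(T_A)\cup\beta(T_B)\bigr).\]
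This is the exterior of the split link with the same two parts. We identify its boundary with $\partial$ using $\alpha$ and $\beta$. By the disc theorem, $X_0$ does not depend on $\alpha$ and $\beta$, up to a diffeomorphism which is the identity on $\partial$. The disc theorem also lets us extend each $\ph_i$ in a diagonal embedding to a diffeomorphism of $S^d$, and we always do so.

For $\epsi\le1$, fix a cubical grid in $\RR^d$ which subdivides $I^d$, and whose cubes have diameter between $\epsi/8$ and $\epsi/4$.

\begin{prop}\label{swap}
Suppose there is a map $g$ from $X$ to a $\pi$-finite space $Z$ such that $g|_\partial$ does not extend over $X_0$. Then $n_L(\epsi)=\exp(O(\epsi^{-d}))$.
\end{prop}
\begin{proof}
Take an $\epsi$-diagonal embedding $\ph_1,\dots,\ph_n$. After precomposing with a diffeomorphism of $D$ which fixes $L$ and shrinks $T$, we may assume that $\ph_i(T_A)$ and $\ph_i(T_B)$ are at distance more than $\epsi/2$. Let $U_i$ be the union of the closed grid cubes meeting $\ph_i(T_A)$. It contains $\ph_i(T_A)$ in its interior and misses $\ph_i(T_B)$. So $g_i=g\circ\ph_i^{-1}$ is defined on the frontier $\partial U_i$, a complex with $O(\epsi^{-d})$ cells.

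By Lemma \ref{count}, the pair consisting of $U_i$ and the homotopy class of $g_i|_{\partial U_i}$ takes $\exp(O(\epsi^{-d}))$ values. Suppose two indices $i\ne j$ give the same value, and put $U=U_i=U_j$. By homotopy extension we can change $g_i$ near $\partial U$ so that it agrees with $g_j$ on $\partial U$. Now use $g_i$ on $U-\operatorname{int}\ph_i(T_A)$, and use $g_j$ on the closure of $S^d-U$ with $\operatorname{int}\ph_j(T_B)$ removed. This defines a map
\[S^d-\operatorname{int}\bigl(\ph_i(T_A)\cup\ph_j(T_B)\bigr)\to Z.\]
Its domain is $X_0$, because $\ph_i(D)$ and $\ph_j(D)$ are disjoint, and it equals $g$ on $\partial$. This is a contradiction. So different indices give different values.
\end{proof}

The next proposition is the local-to-global principle. The obstructions to extending a map over $X_0$ depend nonlinearly on earlier choices, so their vanishing modulo every integer does not formally imply that they vanish. The point is that the earlier choices form a single orbit of a group which acts nilpotently.

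\begin{prop}\label{hasse}
Let $L$ have codimension at least $3$. Suppose that for every map $g$ from $X$ to a $\pi$-finite space, $g|_\partial$ extends over $X_0$. Then there is a homotopy equivalence $X_0\to X$ which is the identity on $\partial$.
\end{prop}
\begin{proof}
Both $X$ and $X_0$ are simply connected. All spaces, maps and homotopies in this proof are under $\partial$, and $[\,\cdot\,,\cdot\,]$ denotes homotopy classes in this sense. We use mapping cylinders where necessary to make $\partial$ a subcomplex.

\emph{Step 1: Homology.} By the Mayer--Vietoris sequence of $S^d$, the homology of $\partial$ surjects onto that of $X$ and of $X_0$. Likewise $H^i(X;G)$ and $H^i(X_0;G)$ inject into $H^i(\partial;G)$ for every $G$.

We claim that these two subgroups coincide when $G$ is finitely generated. This is clear for $i=0$. For $i>0$ and $G$ finite, the hypothesis applied to $K(G,i)$ gives $H^i(X;G)\subset H^i(X_0;G)$, and the two groups have the same order by Alexander duality. The general case follows from \eqref{limit}, since a subgroup of a finitely generated abelian group is determined by its completion.

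Homology classes are detected by cohomology with finite coefficients. So $H_*(X)$ and $H_*(X_0)$ are the same quotient of $H_*(\partial)$. In particular, any map $X_0\to X$ under $\partial$ is a homology isomorphism, and hence a homotopy equivalence. It remains to find one.

\emph{Step 2: The inductive claim.} Take the tower $(Z_\nu)$ of Theorem \ref{tower}. The sets $[X_0,Z_\nu]$ are nonempty by hypothesis and finite by Lemma \ref{count}. So there is a compatible sequence $\psi_\nu\in[X_0,Z_\nu]$. We prove the following by induction on $k$.

\begin{quote}
$(*_k)$ For every $\nu$, some element of $[X_0,X[k]]$ has the same image as $\psi_\nu$ in $[X_0,Z_\nu[k]]$.
\end{quote}

This is trivial for $k=1$. For $k=d$ it completes the proof, since a map from the $d$-dimensional complex $X_0$ to $X[d]$ lifts to $X$.

Assume $(*_{k-1})$. Put $Y=X[k-1]$ and $\pi=\pi_k(X)$, and let $g_\nu\colon Y\to Z_\nu[k-1]$ be the natural map. Let $E_\nu$ be the set of $e\in[X_0,Y]$ such that $g_\nu e$ is the image of $\psi_\nu$. The sets $E_\nu$ are nonempty and decrease with $\nu$.

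By Step 1, coboundary maps give identifications
\[H^{k+1}(X,\partial;\pi)=H^k(\partial;\pi)/H^k(X;\pi)=H^{k+1}(X_0,\partial;\pi).\]
Call this group $Q$. Put $V=H^{k+1}(Y,\partial;\pi)$ and $W=\Hom(V,Q)$. All three groups are finitely generated. Each $e\in[X_0,Y]$ induces an element $e^*\in W$, and the Postnikov map $X\to Y$ induces an element $\rho\in W$.

Let $\kappa\in V$ be the $k$-invariant of $X[k]\to Y$, relative to the given lift on $\partial$. A map $e$ lifts to $X[k]$ under $\partial$ if and only if $e^*\kappa=0$. Since $X\to Y$ lifts, $\rho(\kappa)=0$. Thus \emph{$e$ lifts whenever $e^*=\rho$.}

\emph{Step 3: The set $\{e^*:e\in E_\nu\}$ is closed in the profinite topology of $W$.} By Step 1, any $e\in[X_0,Y]$ has the same effect on homology as $X\to Y$. It is therefore an isomorphism on $H_i$ for $i<k$ and onto on $H_k$. So $e$ is $k$-connected, and exhibits $Y$ as the $(k-1)$st Postnikov stage of $X_0$. Consequently, composition with $e$ is a bijection $[Y,Y']\to[X_0,Y']$ whenever $\pi_i(Y')=0$ for $i\ge k$.

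Take $Y'=Y$. For $\gamma\in[Y,Y]$ the map $\gamma e$ is also $k$-connected, so $\gamma$ is an equivalence. Thus $\Gamma=[Y,Y]$ is a group, and it acts transitively on $[X_0,Y]$. Taking $Y'=Z_\nu[k-1]$ shows that $E_\nu$ is a single orbit of the subgroup $\Gamma_\nu=\{\gamma:g_\nu\gamma=g_\nu\}$.

For $i\le k$ the group $H_i(Y)$ is a quotient of $H_i(\partial)$, so $\Gamma$ acts trivially on it. By Lemma \ref{nil}(a) and universal coefficients, $\Gamma$ acts nilpotently on $H^{k+1}(Y;\pi)$. It acts trivially on $H^k(\partial;\pi)$, and so it acts nilpotently on $V$ and on $W$. Our set is an orbit of $\Gamma_\nu$ in $W$, and it is closed by Lemma \ref{nil}(b).

\emph{Step 4: If $e_\nu\in E_\nu$ for all $\nu$, then $e_\nu^*$ converges to $\rho$.} Fix $v\in V$, and write $\rho(v)=\delta u$ with $u\in H^k(\partial;\pi)$. Fix a positive integer $M$, and denote reduction of coefficients to $\pi/M\pi$ by a bar. By the five lemma, the cohomology statements of Theorem \ref{tower} also hold relative to $\partial$. Hence for large $\nu$ we can write
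\[\bar v=g_\nu^*z,\qquad z\in H^{k+1}(Z_\nu[k-1],\partial;\pi/M\pi).\]
The pullback of $z$ to $(X,\partial)$ is $\delta\bar u$. After increasing $\nu$, its pullback to $(Z_\nu,\partial)$ is therefore already $\delta\bar u$. For all large $\nu$ it follows that
\[e_\nu^*\bar v=\psi_\nu^*z=\delta\bar u\quad\text{in }H^{k+1}(X_0,\partial;\pi/M\pi).\]
As $M$ was arbitrary, \eqref{limit} shows that $e_\nu^*v\to\rho(v)$ in the profinite topology of $Q$. Evaluation on generators of $V$ embeds $W$ in a power of $Q$, and the induced topology is the profinite one. This proves the claim.

\emph{Step 5: Lifting.} Since the $E_\nu$ decrease, Steps 3 and 4 show that every $E_\nu$ contains an $e$ with $e^*=\rho$. Such an $e$ lifts to $X[k]$. It remains to adjust the lift.

Fix $\nu$. By \eqref{limit} and the finiteness of the groups in the tower, there is a $\nu'\ge\nu$ such that the image of
\[H^k(X_0,\partial;\pi_kZ_{\nu'})\to H^k(X_0,\partial;\pi_kZ_\nu)\]
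is contained in the image of $H^k(X_0,\partial;\pi)$. Choose $e\in E_{\nu'}$ which has a lift $\tilde e\in[X_0,X[k]]$. The images of $\tilde e$ and $\psi_{\nu'}$ in $[X_0,Z_{\nu'}[k]]$ agree in the previous Postnikov stage. So they differ by the action of a class $\xi\in H^k(X_0,\partial;\pi_kZ_{\nu'})$. Act on $\tilde e$ by a class in $H^k(X_0,\partial;\pi)$ which has the same image as $\xi$ in $H^k(X_0,\partial;\pi_kZ_\nu)$. By naturality of the action, the result agrees with $\psi_\nu$ in $[X_0,Z_\nu[k]]$. This proves $(*_k)$.
\end{proof}

\begin{refthm}{\ref{upper}}
If all components of $L\subset\RR^d$ have codimension at least $3$ and $L$ is not totally split, then $n_L(\epsi)=\exp(O(\epsi^{-d}))$.
\end{refthm}
\begin{proof}
Every link of circles in $\RR^4$ is trivial, so $d\ge5$. Passing to a sublink can only increase the packing number, so we may assume that every proper sublink is totally split. Choose any partition $L=A\sqcup B$. Then $A$ and $B$ do not lie in disjoint balls, for otherwise $L$ would be totally split.

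If the desired bound fails, Propositions \ref{swap} and \ref{hasse} give a homotopy equivalence $h\colon X_0\to X$ which is the identity on $\partial$. It has a homotopy inverse with the same property.

For $d\ge6$, apply Theorem \ref{browder} to this inverse and a sphere separating the two parts of the split link. We obtain a smooth homotopy sphere in $S^d$ which separates $A$ from $B$. Its two sides are contractible with simply connected boundary, so they are balls \cite{Smale}. This is a contradiction.

For $d=5$, extend $h$ by the identity on $T_B$ to a map $X_0\cup T_B\to S^5-A$. The submanifold $B$ is null-homotopic in the domain, hence in $S^5-A$. Since $\dim B\le2$, Lemma \ref{engulf} moves $B$ into a small ball by an isotopy of $S^5-A$. This is again a contradiction.
\end{proof}

\section{Stronger upper bounds from cup products}

Recall that if a space is covered by $\ell$ open sets, and the $j$th of $\ell$ cohomology classes vanishes on the $j$th set, then their cup product is zero. The next lemma turns a large packing into such a cover.

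\begin{lem}\label{beams}
Let $L=A\sqcup B$ and $0\le k<d$. Let $g\colon S^d-A\to Z$ and $h\colon S^d-B\to Z'$ be maps to $\pi$-finite spaces. There is a $C$ such that, if $n_L(\epsi)>\exp(C\epsi^{-(d-k)})$ for some $\epsi\le1$, then:
\begin{enumerate}[(a)]
\item $B$ is covered by $k+1$ relatively open sets on each of which $g$ is null-homotopic;
\item $D-L$ is covered by $2k+2$ relatively open sets on each of which $g$ is null-homotopic, together with $2k+2$ on each of which $h$ is null-homotopic.
\end{enumerate}
\end{lem}
\begin{proof}
For $0\le t\le k$, consider the open cubes of side $\epsi$ in $\RR^k$ whose vertices lie in
\[\epsi\bigl(\ZZ^k+\tfrac{t}{k+1}(1,\dots,1)\bigr).\]
Each coordinate of a point excludes it from at most one of these $k+1$ families, so together they cover $\RR^k$. Multiply the cubes by $\RR^{d-k}$ and intersect with $I^d$; we call the resulting sets \emph{beams}. There are $O(\epsi^{-k})$ nonempty beams, forming $k+1$ families of disjoint relatively open sets. Each beam meets $O(\epsi^{-(d-k)})$ cubes of our grid.

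Take an $\epsi$-diagonal embedding, and write $A_i=\ph_i(A)$, $B_i=\ph_i(B)$, $D_i=\ph_i(D)$ and $g_i=g\circ\ph_i^{-1}$. For a beam $\Pi$, let $R_i(\Pi)$ be the union of the closed grid cubes which meet $\Pi$ and miss $A_i$. The \emph{$g$-type} of $i$ at $\Pi$ consists of $R_i(\Pi)$ and the homotopy class of $g_i$ on it. Define the $h$-type in the same way, using $B_i$.

By Lemma \ref{count} there are $\exp(O(\epsi^{-(d-k)}))$ types at each beam. Call an index \emph{exceptional} if, at some beam, no other index shares its $g$-type or no other index shares its $h$-type. The number of exceptional indices is at most
\[O(\epsi^{-k})\exp(O(\epsi^{-(d-k)}))=\exp(O(\epsi^{-(d-k)})).\]
So for large $C$ we can fix an index $i$ which is not exceptional.

For a beam $\Pi$, choose $j\ne i$ with the same $g$-type as $i$. Let $O\subset\Pi$ be the set of points at distance more than $\epsi/3$ from $A_i$. Then $O\subset R_i(\Pi)$, so $g_i$ and $g_j$ are homotopic on $O$. The map $g_i$ is null-homotopic on $O-D_i$, since it is defined on the contractible set $S^d-D_i$. For the same reason $g_j$, and hence $g_i$, is null-homotopic on $O-D_j$. These two relatively open sets cover $O$, and the second contains $B_i\cap\Pi$.

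Now take unions over the disjoint beams in each family, and pull back by $\ph_i$. This proves (a). It also covers the points at distance more than $\epsi/3$ from $A_i$ by $2k+2$ sets on which $g_i$ is null-homotopic. The same argument applies to $B_i$ and $h$. Every point is at distance more than $\epsi/3$ from at least one of $A_i$ and $B_i$, so (b) follows.
\end{proof}

Applying (a) with $Z$ a product of Eilenberg--MacLane spaces and $Z'$ a point, we obtain:

\begin{thm}\label{cup}
Let $L=A\sqcup B$ and let $p$ be prime. If some product of $k+1$ classes of positive degree in $H^*(S^d-A;\FF_p)$ restricts nontrivially to $B$, then $n_L(\epsi)=\exp(O(\epsi^{-(d-k)}))$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{small}]
(a) Let $q=d-2$, and embed the torus $T^q$ as a hypersurface in $\RR^{d-1}\times0$. Identify a tubular neighborhood in $\RR^d$ with $T^q\times\{z\in\CC:|z|\le1\}$, so that $\operatorname{Re}z$ is proportional to the last coordinate. Choose $0<\rho_1<\dots<\rho_q<1$ and set
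\[B=T^q\times0,\qquad A^a=\{(\theta,\rho_ae^{i\theta_a}):\theta\in T^q\},\qquad A=A^1\sqcup\dots\sqcup A^q.\]
Let $\gamma_b\subset T^q$ be the circle on which $\theta_b$ varies and the other angles equal $\pi$. The loop $\gamma_b\times1$ is separated from $A$ by a hyperplane. The annulus $\gamma_b\times[0,1]$ meets $A^b$ once, transversely, and misses the other $A^a$. So $\gamma_b\times0$ has linking number $\delta_{ab}$ with $A^a$ modulo $2$. The $q$ classes Alexander dual to the $A^a$ therefore restrict to a basis of $H^1(B;\FF_2)$, and their product is nonzero. Apply Theorem \ref{cup} with $k=d-3$.

(b) The unit sphere in the space of traceless Hermitian $3\times3$ matrices over $\RR$ or $\CC$ is $S^4$ or $S^7$, respectively. Let $A$ be the set of matrices whose two largest eigenvalues coincide, and $B$ the set whose two smallest eigenvalues coincide. These are disjoint projective planes. The eigenline of the largest eigenvalue defines a map from $S^d-A$ to the projective plane, and it is a diffeomorphism on $B$. The generator of the mod $2$ cohomology ring has nonzero square, so Theorem \ref{cup} applies with $k=1$.

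(c) We build the link by Kervaire's method of surgery along prospective meridians \cite{Ker}. Let $M$ be the Poincar\'e homology sphere with an open ball removed. It is acyclic, it has a $2$-dimensional spine $P$, and its fundamental group $\Gamma$ is the binary icosahedral group. Recall that $\Gamma$ is perfect and is normally generated by any noncentral element $\gamma_0$.

Put $a=k+1$. Let $F$ be an orientable manifold of dimension $d+1-6a\ge2$ obtained from a ball by attaching two $1$-handles. Let $W=M^a\times M^a\times F$, with corners rounded. This $(d+1)$-manifold has the homology of a wedge of two circles. It has a spine of dimension $4a+1$, hence of codimension at least $3$, so
\[\pi_1(\partial W)=\pi_1(W)=\Gamma^a\times\Gamma^a\times\langle s,t\rangle,\]
where the last factor is free. Write $\gamma=(\gamma_0,\dots,\gamma_0)\in\Gamma^a$. Attach $2$-handles along disjoint circles representing
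\[\mu_A=(\gamma,1,s),\qquad\mu_B=(1,\gamma,t).\]
By general position, choose the circles to miss $P^{2a}\times\{y\}\subset\partial W$, where $y\in\partial F$.

After $\mu_A$ is killed, $(\gamma,1,1)$ commutes with the first $\Gamma^a$. The image of each of its factors $\Gamma$ is then normally generated by a central element, so it is abelian and hence trivial. Thus the first $\Gamma^a$ and $s$ both die. The same holds for the second $\Gamma^a$ and $t$. Since $\mu_A$ and $\mu_B$ form a basis of $H_1(W)$, the new manifold is contractible with simply connected boundary. It is therefore a ball \cite{Smale}. Let $A,B\subset S^d$ be the belt spheres of the two handles. We may assume that $D$ contains them and $P^{2a}\times\{y\}$.

The group of this link is $\pi_1(\partial W)$, with meridians $\mu_A$ and $\mu_B$. Projection to the first $\Gamma^a$ kills $\mu_B$, so it defines a map $g\colon S^d-A\to K(\Gamma^a,1)$. Projection to the second likewise defines $h\colon S^d-B\to K(\Gamma^a,1)$. If the claimed bound fails, Lemma \ref{beams}(b) covers $P^{2a}$ by $2a$ open sets on which $g$ is null-homotopic and $2a$ on which $h$ is.

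Let $\tilde P\to P$ be the cover corresponding to the center $\ZZ/2$ of $\Gamma$. It is homotopy equivalent to $\RR P^3$ with some points removed, so the generator $w\in H^1(\tilde P;\FF_2)$ has $w^2\ne0$. On $\tilde P^{2a}$, let $w_j$ be the class coming from the $j$th factor. The classes $w_1,\dots,w_a$ are pulled back by a lift of $g$, so they vanish on the preimages of the first $2a$ open sets. Similarly $w_{a+1},\dots,w_{2a}$ vanish on the preimages of the last $2a$. Hence $w_1^2\cdots w_{2a}^2=0$, contradicting the K\"unneth theorem.
\end{proof}

\section{Dependence of the bounds on the link type}

The space $Z$ in Proposition \ref{swap} depends on the link. When the link type is allowed to vary, different links can be detected at different primes, and then they need not obstruct one another.

\begin{proof}[Proof of Theorem \ref{unbounded}]
Choose distinct primes $p_1,\dots,p_n$. The complex $S^1\cup_pe^2$ embeds in $\CC^2$ as the semialgebraic set $\{(z^p,(1-|z|)z):|z|\le1\}$. Suspending $d-r-3$ times gives polyhedra
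\[M_i\subset\RR^{d-r+1}\subset\RR^d\]
of dimension $d-r-1$, whose reduced integral cohomology is $\ZZ/p_i$, concentrated in degree $d-r-1$. Let $N_i$ be a smooth regular neighborhood of $M_i$ in $\RR^{d-r+1}$. Translate the $N_i$ into disjoint round $d$-balls $D_i$, and put $B_i=\partial N_i$. This is a connected closed $(d-r)$-manifold, since both $N_i$ and its complement in $\RR^{d-r+1}$ are connected.

The $M_i$ have codimension $r+1\ge3$ in $\RR^d$, so $\Omega=\RR^d-\bigcup N_i$ is simply connected. By Alexander duality and the Hurewicz theorem,
\[\pi_r(\Omega)=H_r(\Omega)=\ZZ/p_1\oplus\dots\oplus\ZZ/p_n.\]
The same reasoning applies to each $\operatorname{int}D_i-N_i$. Choose in it an embedded $r$-sphere $A_i$ generating the $i$th summand. The restriction $H^{d-r-1}(N_i)\to H^{d-r-1}(B_i)$ is injective, by the Mayer--Vietoris sequence of $S^{d-r+1}$. By Alexander duality, $A_i$ is therefore nonzero in $H_r(S^d-B_i)$. So the links $A_i\sqcup B_i\subset D_i$ are non-split.

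The group $\pi_r(\Omega)$ is cyclic. Represent a generator by an embedded sphere $S$, and let $U$ be an open tubular neighborhood of $S$ whose closure is a closed tubular neighborhood in $\Omega$. Every $A_i$ is homotopic into $U$. By Lemma \ref{engulf}, an isotopy with compact support in $\Omega$ moves all of them into $U$ at once. It fixes the $B_i$, which lie outside $U$, and it carries the $D_i$ to disjoint balls.

Since $r\ge2$ and $d\ge2r+1$, the sphere $S$ is unknotted in $\RR^d$ \cite{HaeEmb}. Apply a diffeomorphism of $\RR^d$ which takes $S$ to a round $r$-sphere of radius $1/4$ about the center of $I^d$, and takes $U$ to its $1/5$-neighborhood. Contract $\bigcup A_i$ inside $U$ until it lies within $1/10$ of $S$. Finally compress $\RR^d$ radially into $I^d$, fixing the ball of radius $9/20$ about the center. Now every $A_i$ is at distance at least $1/10$ from every $B_j$.
\end{proof}

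This construction needs $r\ge2$: a direct sum of many nontrivial groups can be cyclic, but a free product cannot be generated by few elements. The second fact gives our last theorem.

\begin{proof}[Proof of Theorem \ref{group}]
Associate to each $i$ the union of the grid cubes meeting $A_i$. There are $\exp(O(\epsi^{-d}))$ possibilities, so it suffices to show that the set $J$ of indices with a given union has $O(\epsi^{-d})$ elements. Let $U$ be a small regular neighborhood of that union, containing the $A_i$ and missing the $B_i$ for $i\in J$. Its boundary $\Sigma$ is a closed hypersurface with a triangulation by $O(\epsi^{-d})$ simplices. The ranks of the fundamental groups of its components therefore add up to some $\ell=O(\epsi^{-d})$.

Let $Y$ be the exterior of $\bigcup_{i\in J}(A_i\cup B_i)$. Since the links lie in disjoint balls, $\pi_1(Y)$ is the free product of their groups $G_i$. It acts on the tree dual to the preimage of $\Sigma$ in the universal cover of $Y$. Each vertex is \emph{inner} or \emph{outer}, according to whether it lies over $U$ or its complement. The edge stabilizers are the conjugates of the images $H$ of the fundamental groups of the components of $\Sigma$.

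By the Kurosh subgroup theorem, each $i$ for which $H$ meets a conjugate of $G_i$ nontrivially contributes its own nontrivial factor to a free product decomposition of $H$. By Grushko's theorem, the number of such $i$ is at most the rank of $H$. So if $|J|>\ell$, some $G_i$ acts on the tree with trivial edge stabilizers.

By Bass--Serre theory \cite{Serre}, this $G_i$ is the free product of a free group and one vertex stabilizer from each orbit of vertices. Let $G''$ be the product of the outer stabilizers, and $G'$ the product of the remaining factors. The peripheral subgroups of $A_i$ fix inner vertices and those of $B_i$ fix outer vertices. So they are conjugate into $G'$ and $G''$ respectively, and the group of $A_i\sqcup B_i$ splits. This contradiction shows that $|J|\le\ell$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M.~Artin and B.~Mazur, \emph{Etale homotopy}, Lecture Notes in Math., vol.~100, Springer, 1969.

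\bibitem{Black} N.~Blackburn, \emph{Conjugacy in nilpotent groups}, Proc. Amer. Math. Soc. \textbf{16} (1965), 143--148.

\bibitem{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math., vol.~304, Springer, 1972.

\bibitem{BKo} S.~Bravyi and R.~K\"onig, \emph{Classification of topologically protected gates for local stabilizer codes}, Phys. Rev. Lett. \textbf{110} (2013), 170503.

\bibitem{BT} S.~Bravyi and B.~Terhal, \emph{A no-go theorem for a two-dimensional self-correcting quantum memory based on stabilizer codes}, New J. Phys. \textbf{11} (2009), 043029.

\bibitem{Browder} W.~Browder, \emph{Embedding $1$-connected manifolds}, Bull. Amer. Math. Soc. \textbf{72} (1966), 225--231.

\bibitem{CFS} D.~Crowley, S.~C. Ferry, and M.~Skopenkov, \emph{The rational classification of links of codimension $>2$}, Forum Math. \textbf{26} (2014), 239--269.

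\bibitem{DZ} E.~Dror and A.~Zabrodsky, \emph{Unipotency and nilpotency in homotopy equivalences}, Topology \textbf{18} (1979), 187--197.

\bibitem{Free} M.~H. Freedman, \emph{Packing meets topology}, arXiv:2301.00295.

\bibitem{Box} M.~H. Freedman, \emph{How many links fit in a box?}, arXiv:2412.02989.

\bibitem{Guth} L.~Guth, \emph{Area-expanding embeddings of rectangles}, arXiv:0710.0403.

\bibitem{HaeEmb} A.~Haefliger, \emph{Plongements diff\'erentiables de vari\'et\'es dans vari\'et\'es}, Comment. Math. Helv. \textbf{36} (1961), 47--82.

\bibitem{HaeLinks} A.~Haefliger, \emph{Enlacements de sph\`eres en codimension sup\'erieure \`a $2$}, Comment. Math. Helv. \textbf{41} (1966/67), 51--72.

\bibitem{HMR} P.~Hilton, G.~Mislin, and J.~Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland, 1975.

\bibitem{Hudson} J.~F.~P. Hudson, \emph{Concordance, isotopy, and diffeotopy}, Ann. of Math. (2) \textbf{91} (1970), 425--448.

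\bibitem{Ker} M.~A. Kervaire, \emph{Les n\oe uds de dimensions sup\'erieures}, Bull. Soc. Math. France \textbf{93} (1965), 225--271.

\bibitem{KKM} R.~Komendarczyk, R.~Koytcheff, and F.~Manin, \emph{Milnor invariants and thickness of spherical links}, arXiv:2509.02883.

\bibitem{MP} F.~Manin and E.~Portnoy, \emph{On Freedman's link packings}, J. Topol. Anal. \textbf{18} (2026), no.~3; arXiv:2308.08064.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Smale} S.~Smale, \emph{On the structure of manifolds}, Amer. J. Math. \textbf{84} (1962), 387--399.

\bibitem{Sull} D.~Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. (2) \textbf{100} (1974), 1--79.

\bibitem{Wall} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, 2nd ed., edited by A.~A. Ranicki, Amer. Math. Soc., 1999.

\end{thebibliography}
\end{document}
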